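\documentclass{article}
\usepackage{amsmath,amssymb}

\def\A{{\bf A}}
\def\C{{\bf C}}
\def\I{{\bf I}}
\def\S{{\bf S}}
\def\v{{\bf v}}
\def\b{{\bf b}}
\def\P{{\cal P}}
\def\D{{\cal D}}
\def\eps{\varepsilon}
\def\divg{\,{\rm div}\,}

\begin{document}
\title{A short proof of well-posedness for the boundary layer system
of the upper convected Maxwell fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Renardy and Wang on boundary
layers of the upper convected Maxwell fluid. A pointwise inequality
controls all normal derivatives, and the solution is obtained as a limit
of solutions of ordinary wave equations. No existence theory for first
order hyperbolic systems is needed. We also identify the compatibility
conditions, absent from the original statement, which are necessary and
sufficient for higher regularity.
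\end{abstract}

\section{Introduction}

When a slightly viscous fluid moves past a wall, the inviscid equations
describe the bulk of the flow but cannot account for adherence to the
wall. Prandtl resolved this mismatch by introducing a thin layer with
equations of its own. Their solvability depends delicately on the data.
Oleinik \cite{O1} solved them for monotone velocity profiles, and
Sammartino and Caflisch \cite{SC} for analytic data. G\'erard-Varet and
Dormy \cite{GD} found that the linearization at a nonmonotone shear flow
can be ill-posed in Sobolev spaces.

Elasticity changes this picture. Renardy and Wang \cite{RW} derived
boundary layer equations for the upper convected Maxwell fluid at large
Weissenberg and Reynolds numbers. They reduced them to a degenerate wave
equation and obtained solutions in Sobolev spaces without monotonicity.
The case of finite Weissenberg number was treated by Renardy \cite{R},
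and both results are surveyed in \cite{QDW}. Recently, Li, Wang, Xie and
Zhang \cite{LWXZ} studied a different elastic boundary layer system,
which retains viscosity.

The purpose of this note is to simplify the proof of the main result of
\cite{RW}, its Theorem~1. We know of no proof other than the original
one. That proof recovers normal derivatives by deriving an evolution
equation for a constraint and integrating it in time. For existence, it
diagonalizes the boundary matrix, shifts its eigenvalues to make the
boundary noncharacteristic, and appeals to the finite difference
construction of Kreiss and Lorenz \cite{KL}. We replace the first
argument by a pointwise inequality (Lemma~1). We replace the second by
adding $\eps^2\Delta$ to the spatial operator. The perturbed problem has
the same form as the original one, so it needs no estimates of its own.

The first order system and the separation of tangential from normal
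derivatives are taken from \cite{RW}, and Lemma~1 is a pointwise
counterpart of the constraint used there. Approximating a degenerate wave
equation by nondegenerate ones is a classical device; see Oleinik
\cite{O2,O3}. Correcting the forcing so that a regularization preserves
compatibility is also known; Liu, Xie and Yang \cite{LXY} do this for
magnetohydrodynamic boundary layers.

One correction is needed. The $H^m$ statement in \cite{RW} contains no
compatibility conditions, and for $m\ge2$ it is false without them, as an
example in Section~2 shows. We prove the statement as it stands for
$m=1$. For $m\ge2$ we prove it for exactly those forcing terms for which
it is true. We assume no additional regularity, and the solution exists
on the whole time interval.

\section{The boundary layer system and the issue of compatibility}

In the scaling of \cite{RW}, the velocity $\v$ and the stress $\S$ in the
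layer obey
\begin{gather*}
\partial_tv_1+(\v\cdot\nabla)v_1=(\divg\S)_1-P(x,t),\qquad \divg\v=0,\\
\partial_t\S+(\v\cdot\nabla)\S=(\nabla\v)\S+\S(\nabla\v)^T,
\end{gather*}
where $P$ is the outer pressure gradient. In Lagrangian coordinates
$\xi=(\xi_1,\xi_2)$, the horizontal position of a particle satisfies
$x_{tt}=\divg(\C\nabla x)-P(x,t)$. Here $\C=\C(\xi)$ is the initial
stress, which is only positive semidefinite. Subtracting from $x$ a
function which carries the data and the outer flow leads to
\begin{equation}\label{wave}
u_{tt}=Lu+\Phi,\qquad Lu=\divg(\C\nabla u),
\end{equation}
with zero initial and boundary values. As in Theorem~1 of \cite{RW}, we
regard $\Phi$ as given. The iteration which accounts for its dependence
on $u$ is not part of that theorem, and we do not discuss it.

All functions have period 1 in $\xi_1$. We therefore set
$\Omega=(\mathbb R/\mathbb Z)\times(0,\infty)$ and $Q=\Omega\times(0,T)$,
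and call $\xi_2=0$ the wall. Let $\C=\A^T\A$. The system studied in
\cite{RW}, for $\vec V=(U,Z)=(u_t,\A\nabla u)$, is
\begin{equation}\label{system}
\begin{gathered}
\P\vec V:=\big(U_t-\divg(\A^TZ),\ Z_t-\A\nabla U\big)=(\Phi,0),\\
\vec V|_{t=0}=0,\qquad U|_{\xi_2=0}=0.
\end{gathered}
\end{equation}
The coefficients of $\P$ are the entries $a_{ij}(\xi)$ of $\A$ and the
components $b_i=\partial_1a_{i1}+\partial_2a_{i2}$ of a vector $\b$. We
fix an integer $m\ge1$ and assume
\begin{equation}\label{H}
\|\A\|_{W^{m,\infty}(\Omega)}+\|\b\|_{W^{m,\infty}(\Omega)}\le M,
\qquad C_{22}\ge c_0^2>0.
\end{equation}
In \cite{RW}, $\A$ is the symmetric square root of $\C$, the coefficients
of $\P$ have $m$ bounded derivatives, and $a_{22}\ge c_0$. Thus (\ref{H})
holds there. We allow $\A$ to be any $n\times2$ matrix, so that $Z$ has
$n$ components. This costs nothing and will give us existence.

The letter $K$ denotes constants depending only on $m,n,M,c_0,T$, and
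$\|\cdot\|$ is the norm of $L^2(\Omega)$. We write $\partial^\alpha$ for a
derivative in $(t,\xi_1,\xi_2)$ and call it tangential if it contains no
$\partial_2$. Let
\[
X^k=\bigcap_{j=0}^kC^j([0,T];H^{k-j}(\Omega)),\qquad
\|f(t)\|_k^2=\sum_{|\alpha|\le k}\|\partial^\alpha f(t)\|^2 .
\]
For $k\ge1$, the space $H^k(Q)$ embeds continuously in $X^{k-1}$. By the
trace theorem \cite[Chapter~1]{LM}, the map
$f\mapsto(\partial_t^jf(0))_{0\le j<k}$ is bounded from $H^k(Q)$ to
$\prod_jH^{k-j-1/2}(\Omega)$ and has a bounded right inverse.

For $\Phi\in H^m(Q)$, equation (\ref{wave}) prescribes the initial time
derivatives of $u$:
\begin{equation}\label{jet}
u_0=u_1=0,\qquad u_{j+2}=Lu_j+\partial_t^j\Phi(0)\quad(0\le j\le m-1).
\end{equation}
Since $L$ maps $H^{s+2}(\Omega)$ to $H^s(\Omega)$ for $0\le s\le m-1$,
induction gives
\begin{equation}\label{jetbound}
\|u_j\|_{H^{m+3/2-j}(\Omega)}\le K\|\Phi\|_{H^m(Q)}\qquad(0\le j\le m+1).
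\end{equation}
We call $\Phi$ {\it compatible} if $u_j$ vanishes on the wall for
$2\le j\le m$. For $m=1$ this is no condition. For $m=2$ it says that
$\Phi(\xi_1,0,0)=0$.

Such a condition cannot be avoided. Take $\A=\I$ and $\Phi=e^{-\xi_2}$,
which lies in every $H^m(Q)$. Then (\ref{system}) is solved by $Z_1=0$ and
\[
U=\tfrac12\big(e^{-|\xi_2-t|}-e^{-\xi_2-t}\big),\qquad
Z_2=e^{-\xi_2}-\tfrac12\big(e^{-|\xi_2-t|}+e^{-\xi_2-t}\big).
\]
This solution belongs to $H^1(Q)$, where we shall see that solutions are
unique. It has a kink along $\xi_2=t$, so it is not in $H^2$ on any
interval $(0,T')$.

\section{Second order description}

We need two facts about (\ref{wave}). The first exchanges a normal
derivative for tangential ones. Put
\[
\D v=(v_t,\A\nabla v),\qquad
\Box v=v_{tt}-\sum_{i,j=1}^2C_{ij}\,\partial_i\partial_jv .
\]

\medskip\noindent
{\bf Lemma 1.} Assume (\ref{H}). For $v\in H^2(Q)$ we have, almost
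everywhere,
\[
|\D\partial_2v|\le K\big(|\D\partial_tv|+|\D\partial_1v|+|\Box v|\big).
\]

\noindent
{\bf Proof:} For $k\in\{t,1,2\}$ let $q_k=(\C\nabla\partial_kv)_2$.
Because mixed derivatives commute,
\begin{equation}\label{q}
C_{21}\,\D\partial_1v+C_{22}\,\D\partial_2v=\big(q_t,\ \A(q_1,q_2)^T\big).
\end{equation}
We have $|\C\eta|\le K|\A\eta|$ for every vector $\eta$. Hence $q_t$,
$q_1$ and
\[
q_2=v_{tt}-(\C\nabla\partial_1v)_1-\Box v
\]
are all bounded by the right hand side of the asserted inequality. Now
solve (\ref{q}) for $\D\partial_2v$, using $C_{22}\ge c_0^2$.
\hfill$\blacksquare$

\medskip
The second fact is the textbook regularity theorem for the nondegenerate
wave equation (compare \cite[Section~7.2]{Ev}). We include its derivation
because our domain is unbounded and our coefficients have finite
smoothness. Let $\C\in W^{m,\infty}(\Omega)$ be symmetric and uniformly
positive definite. We use the following standard results.
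\begin{itemize}
\item[(a)] For $f\in L^2(Q)$ and data
$(v(0),v_t(0))\in H_0^1\times L^2$, the equation $v_{tt}=Lv+f$ has a
solution in $C([0,T];H_0^1)\cap C^1([0,T];L^2)$
\cite[Chapter~3, Section~8]{LM}.
\item[(b)] If $v\in H_0^1$ and $Lv\in H^k$ with $0\le k\le m-1$, then
$v\in H^{k+2}$, with norm at most a constant times
$\|Lv\|_{H^k}+\|v\|_{H^1}$. This is the local interior and boundary
estimate \cite[Sections~8.3, 8.4]{GT}, summed over unit squares.
\end{itemize}
The constants here depend on the ellipticity of $\C$. They will not enter
our estimates.

\medskip\noindent
{\bf Lemma 2.} Assume (\ref{H}), and let $\C$ be uniformly positive
definite. If $\Phi\in H^m(Q)$ is compatible, then (\ref{wave}) has a
solution $u\in X^{m+1}$ which vanishes on the wall and satisfies
$\partial_t^ju(0)=u_j$ for $0\le j\le m+1$.

\medskip\noindent
{\bf Proof:} By compatibility, $u_0,\dots,u_m\in H_0^1$. Let $v$ be given
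by (a) with $f=\partial_t^m\Phi$ and data $(u_m,u_{m+1})$. Define $u$ by
$\partial_t^mu=v$ and $\partial_t^ju(0)=u_j$ for $j<m$. Then
$u\in C^m([0,T];H_0^1)\cap C^{m+1}([0,T];L^2)$. The $H^{-1}$-valued
function $u_{tt}-Lu-\Phi$ has zero $m$th time derivative, and its lower
time derivatives vanish at $t=0$ by (\ref{jet}). So it is zero. Applying
(b) to
\[
L\partial_t^ju=\partial_t^{j+2}u-\partial_t^j\Phi
\]
for $j=m-1,\dots,0$ in turn gives
$\partial_t^ju\in C([0,T];H^{m+1-j})$.
\hfill$\blacksquare$

\section{Well-posedness result}

The wall is characteristic for (\ref{system}). For such problems the
general theory of symmetric hyperbolic systems gives only anisotropic
regularity; see Secchi \cite{Se}. Renardy and Wang observed that for this
particular system no normal derivatives are lost.

\medskip\noindent
{\bf Theorem 1.} Let $m\ge1$ and $T>0$, assume (\ref{H}), and let
$\Phi\in H^m(Q)$. Then (\ref{system}) has a unique solution
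$\vec V\in H^1(Q)$. This solution belongs to $H^m(Q)$ if and only if
$\Phi$ is compatible, and in that case
\[
\|\vec V\|_{H^m(Q)}\le K\|\Phi\|_{H^m(Q)}.
\]

The idea is to prove an estimate which involves no lower bound on $\C$
except that on $C_{22}$, and to apply it to $\C+\eps^2\I$. Steps 1--4
give uniqueness, existence and regularity. Step~5 only shows that
compatibility is necessary.

\medskip\noindent
{\bf Proof:}

\medskip\noindent
{\bf 1. $L^2$ estimate}

If $Y=(U,Z)\in H^1(Q)$ and $U$ vanishes on the wall, then
\[
\int_\Omega\big(U\divg(\A^TZ)+Z\cdot\A\nabla U\big)\,d\xi=0 .
\]
Thus $\frac{d}{dt}\|Y\|^2=2\int_\Omega Y\cdot\P Y\,d\xi$, and
\begin{equation}\label{energy}
\|Y(t)\|^2\le\|Y(0)\|^2+\int_0^t\big(\|Y\|^2+\|\P Y\|^2\big)\,ds .
\end{equation}
Uniqueness follows from Gronwall's inequality.

\medskip\noindent
{\bf 2. Tangential estimate}

In this step and the next, $u\in X^{m+1}$ is any solution of (\ref{wave})
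which vanishes on the wall, and $\vec V=\D u$. Then $\vec V\in X^m$ and
$\P\vec V=(\Phi,0)$. Let $\partial^\tau$ be tangential with $|\tau|\le m$.
It preserves the boundary condition, and
\[
\P\partial^\tau\vec V=(\partial^\tau\Phi,0)+[\P,\partial^\tau]\vec V .
\]
By (\ref{H}), the commutator has order at most $m$ and bounded
coefficients. So (\ref{energy}) gives
\begin{equation}\label{tangential}
\|\partial^\tau\vec V(t)\|^2\le\|\vec V(0)\|_m^2
+K\int_0^t\big(\|\vec V\|_m^2+\|\Phi\|_m^2\big)\,ds .
\end{equation}

When $|\tau|=m$, the function $\partial^\tau\vec V$ need not be in
$H^1(Q)$. In that case replace one of the derivatives by a forward
difference quotient with step $h$, taking $t+h\le T$. The forcing and the
commutator obey the same bounds in $L^2(\Omega\times(0,t))$, uniformly in
$h$, with the integral in (\ref{tangential}) extended to $t+h$. Letting
$h\to0$ gives (\ref{tangential}).

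\medskip\noindent
{\bf 3. Normal estimate}

Let $R=\sum_{|\gamma|\le m}|\partial^\gamma u|
+\sum_{|\gamma|\le m-1}|\partial^\gamma\Phi|$. Leibniz's rule and
(\ref{wave}) give the pointwise bounds
\[
|\partial^\alpha\vec V-\D\partial^\alpha u|\le KR\quad(|\alpha|\le m),
\qquad
|\Box\partial^\beta u|\le KR\quad(|\beta|\le m-1).
\]
Therefore Lemma~1, with $v=\partial^\beta u$, yields
\[
|\partial_2\partial^\beta\vec V|\le
K\big(|\partial_t\partial^\beta\vec V|+|\partial_1\partial^\beta\vec V|
+R\big)\qquad(|\beta|\le m-1).
\]
Each use of this inequality removes one normal derivative. After at most
$m$ uses only tangential derivatives $\partial^\tau$ remain, and hence
\[
\|\vec V(t)\|_m^2\le K\Big(\sum_{|\tau|\le m}\|\partial^\tau\vec V(t)\|^2
+\|u(t)\|_m^2+\|\Phi(t)\|_{m-1}^2\Big).
\]
The sum is bounded by (\ref{tangential}). Since $u_t$ is a component of
$\vec V$, we have $\|u(t)\|_m\le\|u(0)\|_m+\int_0^t\|\vec V\|_m\,ds$.
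Finally, $\|\Phi(t)\|_{m-1}\le K\|\Phi\|_{H^m(Q)}$. Gronwall's inequality
now gives
\begin{equation}\label{apriori}
\sup_{0\le t\le T}\|\D u(t)\|_m\le
K\big(\|u(0)\|_{m+1}+\|\Phi\|_{H^m(Q)}\big).
\end{equation}

\medskip\noindent
{\bf 4. Existence}

Let $\Phi$ be compatible. By (\ref{jetbound}) and the trace theorem,
there is a function $w$ with $\|w\|_{H^{m+2}(Q)}\le K\|\Phi\|_{H^m(Q)}$
and $\partial_t^jw(0)=u_j$ for $0\le j\le m+1$. No boundary condition is
imposed on $w$. For $0<\eps\le1$ set
\[
\A_\eps=\begin{pmatrix}\A\\ \eps\I\end{pmatrix},\qquad
\Phi_\eps=\Phi-\eps^2\Delta w .
\]
The $(n+2)\times2$ matrix $\A_\eps$ satisfies (\ref{H}) uniformly in
$\eps$, and $\A_\eps^T\A_\eps=\C+\eps^2\I$ is uniformly positive definite
on $\Omega$. Moreover,
\[
(L+\eps^2\Delta)u_j+\partial_t^j\Phi_\eps(0)=Lu_j+\partial_t^j\Phi(0)
\qquad(0\le j\le m-1).
\]
So the recursion (\ref{jet}) for $(\A_\eps,\Phi_\eps)$ produces the same
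functions $u_j$, and $\Phi_\eps$ is compatible for the perturbed problem.

Let $u^\eps$ be the solution provided by Lemma~2. Apply (\ref{apriori})
with $\A_\eps$ and $\Phi_\eps$, and use (\ref{jetbound}) for the initial
term. We obtain
\[
\big\|(u^\eps_t,\ \A\nabla u^\eps,\ \eps\nabla u^\eps)\big\|_{H^m(Q)}
\le K\|\Phi\|_{H^m(Q)},
\]
with $K$ independent of $\eps$. The function
$\vec V^\eps=(u_t^\eps,\A\nabla u^\eps)$ satisfies the initial and
boundary conditions in (\ref{system}), and
\[
\P\vec V^\eps=
\big(\Phi+\eps\divg(\eps\nabla u^\eps)-\eps^2\Delta w,\ 0\big)
\longrightarrow(\Phi,0)\quad\mbox{in }L^2(Q)
\]
as $\eps\to0$. A subsequence of $\vec V^\eps$ converges weakly in
$H^m(Q)$. Traces are weakly continuous, so the limit solves
(\ref{system}) and obeys the stated bound. Taking $m=1$, where
compatibility is automatic, we also get the $H^1$ solution for every
$\Phi$.

\medskip\noindent
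{\bf 5. Necessity of compatibility}

Suppose that $\vec V\in H^m(Q)$ solves (\ref{system}). Differentiating
the system in $t$ gives, by induction,
$\partial_t^{j-1}\vec V(0)=(u_j,\A\nabla u_{j-1})$ for $1\le j\le m$. Fix
$2\le j\le m$ and let $f=\partial_t^{j-1}U$. Then $f\in H^1(Q)$ vanishes
on the wall, so $f/\xi_2\in L^2(Q)$ by Hardy's inequality. From
$u_j^2=-\int_0^T\partial_t[(1-t/T)f^2]\,dt$ we find
\[
\int_\Omega\frac{u_j^2}{\xi_2}\,d\xi\le
\int_Q\frac{|f|}{\xi_2}\Big(\frac{|f|}{T}+2|f_t|\Big)\,d\xi\,dt<\infty .
\]
Since $u_j\in H^1(\Omega)$, the integral $\int_0^1u_j^2\,d\xi_1$ is a
continuous function of $\xi_2\ge0$. It must therefore vanish at
$\xi_2=0$, and $\Phi$ is compatible. This argument applies equally on any
shorter interval $(0,T')$.
\hfill$\blacksquare$

\end{document}
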